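\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\Dl}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGLR}{\operatorname{PGL}_2(\RR)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A recurrence and period bounds]{A three-term recurrence and bounds on periods of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound $|c_n|^2\ll |n|^{6/7}$ of Reznikov and Su for the spherical Fourier coefficients of a fixed Maass form, and of its version in short intervals. The squared moduli of the $K$-types satisfy a three-term recurrence. An elementary energy estimate for this recurrence replaces Airy asymptotics, lattice point counting and the $L^4$ bound for $K$-types. A refinement gives the exponent $2/3$ for co-compact lattices, $2/3+\eps$ for non-uniform ones, and $5/6+\eps$ for hyperbolic and unipotent coefficients.
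\end{abstract}

\maketitle

\section{Introduction}

This paper derives bounds on periods of Maass forms from a difference equation. Applying the raising and lowering operators to a Maass form produces unit vectors $\phi_n$, $n\in\ZZ$, and hence probability densities $f_n=|\phi_n|^2$ on the surface. By the Leibniz rule, $\Dl f_n$ is a linear combination of $f_{n-1}$, $f_n$ and $f_{n+1}$. Each spectral coefficient of $f_n$ therefore solves a second order difference equation in $n$. This is a discrete Euler equation, and away from the bottom of the spectrum its solutions decay like $|n|^{-1/2}$. The same recurrence shows that a smooth sum of the $f_n$ over a short interval has small spectral coefficients at high frequency. Together, the two facts bound such a sum at every point.

\subsection{Maass forms}
Let $Y$ be a compact hyperbolic surface and $\Dl\geq0$ its Laplacian. We fix a Maass form $\phi$ with $\Dl\phi=\mu\phi$, $\mu>0$ and $\|\phi\|_2=1$. No arithmetic assumption is made.

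\subsubsection{Spherical Fourier coefficients}
In geodesic polar coordinates about a point of $Y$ one has
$$\phi(r,\vartheta)=\sum_{n\in\ZZ}c_n\,C_\mu(r,n)\,e^{in\vartheta},$$
where the radial function $C_\mu(r,n)$ is normalized as a matrix coefficient between unit vectors of weights $0$ and $2n$. The trivial bound for the coefficients is $|c_n|^2\ll 1+|n|$. The main theorem of A.~Reznikov and F.~Su \cite{RS} states that
\begin{equation}\label{RS-bound}
\sum_{|n-N|\leq N^{5/7}}|c_n|^2\ll N^{6/7},\qquad |c_n|^2\ll(1+|n|)^{6/7}.
\end{equation}
We prove \eqref{RS-bound} with the sum extended to $|n-N|\leq N^{6/7}$ (Theorem \ref{main}). The proof ends in Section \ref{proof-main}. Apart from the formulas for the raising and lowering operators, it uses only Weyl's law and the bound for the supremum of an eigenfunction that holds on every compact surface.

Several other approaches are known. The proof in \cite{RS} combines Airy asymptotics for matrix coefficients, a mean square estimate in the hyperbolic lattice point problem, and the $L^4$ bound for $K$-types of \cite{BR3}. Power savings also follow from effective equidistribution \cite{Ve}, \cite{BBKT}, and from recent bounds for magnetic eigenfunctions at the critical energy \cite{CL}. The best exponent known to us, $2/3+\eps$, is due to Reznikov \cite{Re}, and his argument is the closest to ours. The idea of expanding a weighted sum of the $|c_n|^2$ over the spectrum of $Y$ is his. He estimates the terms of the expansion using the uniqueness of trilinear functionals, an analysis of the resulting oscillatory transforms, and the mean value bound for triple products of \cite{BR2}.

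Our contribution is that one elementary inequality, Proposition \ref{decay}, can take the place of these tools. The recurrence itself is not new: a version of it is used by A.~Adve \cite[Proposition 14.5]{Ad} for a different purpose. Obtaining decay from the equation given by the Casimir operator is also a familiar idea (see \cite{Ra}).

The rest of the paper covers the companion results of \cite{RS} and is not needed for \eqref{RS-bound}. In Section \ref{L2} we recover Reznikov's exponent for all co-finite lattices, with no $\eps$ in the co-compact case. In Sections \ref{hyp} and \ref{uni} we deduce the exponent $5/6+\eps$ for hyperbolic and unipotent coefficients.

\section{Representation theory}\label{rep}

We refer to \cite[Chapter 2]{Bu} for the facts in this section. Let $\G$ be a lattice in $G=\PGLR$, and give $X=\G\backslash G$ its invariant probability measure. Let $K\subset G$ be the group of rotations
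$k_\theta=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$.
Then $Y=X/K$ is a hyperbolic orbifold with one or two components. We identify functions on $Y$ with $K$-invariant functions on $X$. The matrices
$E^\pm=\frac12\left(\begin{smallmatrix}1&\mp i\\ \mp i&-1\end{smallmatrix}\right)$
define complex conjugate vector fields on $X$. They shift the weight by $\pm2$, and $\Dl=-E^-E^+$ on functions on $Y$.

Let $V$ be the space of smooth vectors in a spherical unitary representation $\pi$ with parameter $\lm\in i\RR\cup(-1,1)$. Let $\nu:V\to L^2(X)$, $v\mapsto\phi_v$, be an equivariant isometry. If $X$ is not compact, we assume that $(\pi,\nu)$ is cuspidal, so that every $\phi_v$ decays rapidly in the cusps. Put
$$\mu=\tfrac14(1-\lm^2)>0,\qquad b_n=n(n+1)+\mu,\qquad \beta_n=\sqrt{b_n}.$$
There is an orthonormal basis $(e_n)_{n\in\ZZ}$ with $\pi(k_\theta)e_n=e^{2in\theta}e_n$ such that the functions $\phi_n=\phi_{e_n}$ satisfy
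\begin{equation}\label{ladder}
E^+\phi_n=\beta_n\phi_{n+1},\qquad E^-\phi_{n+1}=-\beta_n\phi_n .
\end{equation}

Only Sections \ref{hyp} and \ref{uni} need a model of $\pi$. For $\lm\in i\RR$, the line model realizes $V$ as a subspace of $L^2(\RR,dx/\pi)$ containing $C_c^\infty(\RR)$. In it, $e_n$ is a unimodular multiple of $e^{2in\arctan x}(1+x^2)^{(\lm-1)/2}$, and $We_n=ne_n$ for the symmetric operator
\begin{equation}\label{W}
W=\frac1{2i}\Big((1+x^2)\frac{d}{dx}+(1-\lm)x\Big).
\end{equation}
Implied constants may depend on $\G$ and $(\pi,\nu)$ throughout.

\section{Spherical periods}

\subsection{Equivariant functionals}
Let $\OO=x_0K\subset X$. The spherical Fourier coefficients along $\OO$ are defined by
$$\frac1\pi\int_0^\pi\phi_v(x_0k_\theta)e^{-2in\theta}d\theta=c_n\la v,e_n\ra\qquad(v\in V).$$
(Indexing them by the weight $2n$ would only change constants.) The choice $v=e_n$ gives $c_n=\phi_n(x_0)$. Thus
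\begin{equation}\label{density}
|c_n|^2=f_n(x_0),\qquad\text{where}\quad f_n=|\phi_n|^2\geq0,\quad \int_Yf_n=1 .
\end{equation}

\begin{theorem}\label{main}
Let $\G$ be co-compact. There is a constant $C$, depending only on $\G$ and $(\pi,\nu)$, such that for every $K$-orbit $\OO$ and every real $N$ with $|N|\geq1$,
$$\sum_{|n-N|\leq |N|^{6/7}}|c_n|^2\leq C|N|^{6/7}.$$
In particular, $|c_n|^2\leq C(1+|n|)^{6/7}$ for all $n$.
\end{theorem}

\subsubsection{The recurrence}
Let $D$ be the symmetric difference operator
$$(Du)_n=b_{n-1}(u_n-u_{n-1})-b_n(u_{n+1}-u_n).$$
By the Leibniz rule and \eqref{ladder},
\begin{align*}
E^-E^+(\phi_n\bar\phi_n)&=(E^-E^+\phi_n)\bar\phi_n+|E^+\phi_n|^2+|E^-\phi_n|^2+\phi_n\overline{E^+E^-\phi_n}\\
&=-b_nf_n+b_nf_{n+1}+b_{n-1}f_{n-1}-b_{n-1}f_n .
\end{align*}
In other words,
\begin{equation}\label{rec}
\Dl f_n=(Df)_n .
\end{equation}
Since $b_{-n-1}=b_n$, this is invariant under $n\mapsto-n$. We will use nothing about the $f_n$ beyond \eqref{density}, \eqref{rec} and smoothness, so it suffices to treat $N>0$.

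\subsection{Energy estimate}
Let $t\geq2$ and let $u$ be a real sequence with $Du=t^2u$. The continuous analogue $(x^2u')'+t^2u=0$ has the first integral $t^2xu^2+up+p^2/x$, where $p=x^2u'$. We imitate it. Put $p_n=b_n(u_{n+1}-u_n)$, so that
\begin{equation}\label{p}
p_{n-1}-p_n=t^2u_n,\qquad p_{n+1}-2p_n+p_{n-1}=-t^2p_n/b_n ,
\end{equation}
and for $n\geq t$ define
$$\EE_n=t^2(n+\tfrac12)u_n^2+u_np_n+\frac{p_np_{n-1}}n .$$

With $A=t\sqrt n\,u_n$ and $B=p_n/\sqrt n$, the first relation in \eqref{p} gives
$\EE_n=(1+\frac1{2n})A^2+(\frac1t+\frac tn)AB+B^2$. The middle coefficient is at most $3/2$, and hence
\begin{equation}\label{pos}
\EE_n\asymp t^2nu_n^2+p_n^2/n .
\end{equation}
By \eqref{p} and $t\leq n$, it follows that $p_{n-1}^2$, $p_n^2$ and $p_{n+1}^2$ are all $O(n\EE_n)$.

Next we compute the increment of the energy. Since $t^2u_{n+1}+p_{n+1}=p_n$,
$$\EE_{n+1}=t^2(n+\tfrac12)u_{n+1}^2+u_{n+1}p_n+\frac{p_np_{n+1}}{n+1}.$$
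Subtract $\EE_n$, using $u_{n+1}-u_n=p_n/b_n$ and $t^2(u_{n+1}+u_n)=p_{n-1}-p_{n+1}$:
\begin{align*}
\EE_{n+1}-\EE_n&=\frac{p_n}{b_n}\Big((n+\tfrac12)(p_{n-1}-p_{n+1})+p_n+\frac{b_np_{n+1}}{n+1}-\frac{b_np_{n-1}}n\Big)\\
&=\frac{p_n}{b_n}\Big(\frac{t^2p_n}{2b_n}+\frac{\mu p_{n+1}}{n+1}-\frac{\mu p_{n-1}}n\Big).
\end{align*}
The second line follows from $b_n=n(n+1)+\mu$ and the second relation in \eqref{p}. Therefore
$$\EE_{n+1}\leq\Big(1+O\Big(\frac{t^2}{n^3}+\frac1{n^2}\Big)\Big)\EE_n .$$
The sum of $t^2n^{-3}+n^{-2}$ over $n\geq t$ is bounded independently of $t$. Hence $\EE_n\ll\EE_m$ for $n\geq m\geq t$, and \eqref{pos} gives $t^2nu_n^2\ll m^3(u_m^2+u_{m+1}^2)$. This proves the following.

\begin{proposition}\label{decay}
Let $t\geq2$, let $u$ be a real solution of $Du=t^2u$, and let $m\in[t,4t]$ be an integer. Then
$$u_n^2\ll\frac tn\,(u_m^2+u_{m+1}^2)\qquad\text{for all } n\geq m,$$
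with a constant depending only on $\mu$.
\end{proposition}

\subsubsection{Test function}\label{test}
Fix a smooth function $\eta:\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $N\geq0$ and $H\geq1$, put
$$w_n=\eta\Big(\frac{n-N}H\Big),\qquad F=\sum_nw_nf_n,\qquad R=1+\frac NH .$$
For $n=N+O(H)$, the $j$-th differences of $w_n$ are $O_j(H^{-j})$, and those of the quadratic polynomial $b_n$ are $O(R^2H^{2-j})$. By the product rule for differences, each application of $D$ therefore costs a factor $O(R^2)$. From \eqref{rec} and the symmetry of $D$ we obtain, for $k=0,1,2$,
\begin{equation}\label{smooth}
\Dl^kF=\sum_{|n-N|\leq4H}(D^kw)_nf_n,\qquad (D^kw)_n\ll R^{2k}.
\end{equation}

\subsection{Spectral side}
Let $\G$ be co-compact, and let $(\psi_j)$ be a real orthonormal basis of $L^2(Y)$ with $\Dl\psi_j=t_j^2\psi_j$, $t_j\geq0$. We use the standard bounds
\begin{equation}\label{weyl}
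\#\{j:t_j\leq T\}\ll T^2\quad(T\geq1),\qquad\|\psi_j\|_\infty\ll(1+t_j)^{1/2}.
\end{equation}
They hold on every compact Riemannian surface \cite{Ho}. If $Y$ has conical points, apply them on a finite smooth cover.

\subsubsection{Proof of Theorem \ref{main}}\label{proof-main}
Take $H=N^{6/7}$, so that $R\asymp N^{1/7}$. We may assume that $N$ is so large that $4H\leq N/2$. By \eqref{density}, it is enough to prove $F\ll H$.

Suppose that $t_j\geq2$, and put $u_n=\la f_n,\psi_j\ra$. By \eqref{rec} we have $Du=t_j^2u$. Since $f_n$ is a probability density, $|u_n|\leq\|\psi_j\|_\infty\ll t_j^{1/2}$ for all $n$. It follows that
$$u_n\ll t_j\,n^{-1/2}\qquad(n\geq1).$$
Indeed, this is immediate for $n<t_j$, and for $n\geq t_j$ it is Proposition \ref{decay} with $m=\lceil t_j\rceil$. Now $\la F,\psi_j\ra=t_j^{-2k}\la\Dl^kF,\psi_j\ra$, so \eqref{smooth} with $k=0$ and $k=2$ gives
$$\la F,\psi_j\ra\ll HN^{-1/2}\,t_j\min\big(1,(R/t_j)^4\big).$$
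For the finitely many $j$ with $t_j<2$ we use $\la F,\psi_j\ra\ll\|F\|_1\ll H$. Summing the expansion $F=\sum_j\la F,\psi_j\ra\psi_j$ over dyadic ranges of $t_j$ with the help of \eqref{weyl}, we find
\begin{align*}
\|F\|_\infty&\ll H+HN^{-1/2}\sum_{t_j\geq2}t_j^{3/2}\min\big(1,(R/t_j)^4\big)\\
&\ll H+HN^{-1/2}R^{7/2}\ll H .
\end{align*}
This proves Theorem \ref{main}, and with it \eqref{RS-bound}. \qed

\subsection{$L^2$-theory and non-uniform lattices}\label{L2}
Treating a dyadic block of the spectrum at once improves the exponent and also accommodates continuous spectrum. From now on $\G$ is any lattice. The letter $\eps$ denotes $0$ if $\G$ is co-compact. Otherwise it denotes an arbitrarily small positive number, on which constants may depend.

\begin{theorem}\label{sharp}
For $|N|\geq1$, uniformly for $x_0$ in a compact subset of $X$,
$$\sum_{|n-N|\leq|N|^{2/3}}|c_n|^2\ll|N|^{2/3+\eps}.$$
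\end{theorem}

The functions $\bar\phi_{-n}$ satisfy \eqref{ladder} after multiplication by $(-1)^n$, so we may again take $N>0$.

\subsubsection{The trivial bound}
Let $h=1$ if $Y$ is compact. Otherwise let $h\geq1$ be a smooth function on $Y$ which equals the standard height $\operatorname{Im}z$ far out in each cusp. Then $\Dl h$ has compact support, so $u_n=\int f_nh$ satisfies $Du=O(1)$ by \eqref{rec}. Summing twice gives $u_n\ll\log(2+|n|)$. In both cases,
\begin{equation}\label{height}
\int_Yf_nh\ll(1+|n|)^\eps .
\end{equation}
For a smooth function $g$ on $Y$, $T\geq1$ and $q\in\{1,2\}$, we have
\begin{equation}\label{elliptic}
|g(y)|^q\ll h(y)\,T^2\sum_{k=0}^2\|T^{-2k}\Dl^kg\|_q^q .
\end{equation}
This is the interior elliptic estimate, rescaled to the disc of radius $1/T$ about a lift of $y$; the disc covers each point of $Y$ at most $O(h(y))$ times.

Let $S_M=\sum_{|n|\leq M}f_n$ for $M\geq1$. Apply \eqref{elliptic}, with $q=T=1$, to the function $F\geq S_M$ with $N=0$ and $H=M$. By \eqref{smooth}, and then \eqref{height},
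\begin{equation}\label{trivial}
S_M\ll Mh,\qquad \|S_M\|_2^2\ll M\int_YS_Mh\ll M^{2+\eps}.
\end{equation}

\subsubsection{Initial values}
We improve the values fed into Proposition \ref{decay} by comparing $f_n$ with the products $\phi_{n+k}\bar\phi_n$. This is an infinitesimal variant of the averaging of Hermitian forms in \cite{BR2}.

Let $\Omega$ be the Casimir operator on $L^2(X)$, normalized to equal $\Dl$ on $L^2(Y)$. For $T=2,4,8,\dots$, let $P_T$ be its spectral projector for $[T^2,4T^2)$; it commutes with $E^\pm$. Let $L_k$ be the subspace of weight $2k$ in the image of $P_T$. The map $E^+:L_k\to L_{k+1}$ has adjoint $-E^-$, and both compositions of these two maps equal $\Omega+k(k+1)\geq T^2$. So it has an inverse of norm at most $1/T$.

Put $g_{n,k}=P_T(\phi_{n+k}\bar\phi_n)\in L_k$ and $a_{n,k}=\|g_{n,k}\|_2^2$. By \eqref{ladder},
\begin{align*}
E^+g_{n,k}&=\beta_{n+k}\,g_{n,k+1}-\beta_{n-1}\,g_{n-1,k+1},\\
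-E^-g_{n,k+1}&=\beta_{n+k}\,g_{n,k}-\beta_n\,g_{n+1,k}.
\end{align*}
Fix $k$ and write $g_{n,k+1}=E^+z_n$ with $z_n\in L_k$. The first identity becomes $g_{n,k}=\beta_{n+k}z_n-\beta_{n-1}z_{n-1}$. Pair it with $g_{n,k}$, pair $z_n$ with the second identity, and subtract. The result is
$$a_{n,k}-a_{n,k+1}=J_n-J_{n-1},\qquad J_n=\beta_n\la z_n,g_{n+1,k}\ra .$$
For $|n|\leq8T$ we have $\beta_n\ll T$, so $J_n\ll a_{n,k+1}+a_{n+1,k}$. Summation by parts now shows that $Q_k=\sum_n\eta(\frac n{4T})a_{n,k}$ satisfies
$$|Q_k-Q_{k+1}|\ll\frac1T\sum_{|n|\leq8T}(a_{n,k}+a_{n,k+1}).$$
We also have $Q_0\leq\sum_{0\leq k<T}(Q_k/T+|Q_k-Q_{k+1}|)$ and $a_{n,k}\leq\la f_{n+k},f_n\ra$. Hence \eqref{trivial} gives
\begin{equation}\label{initial}
\sum_{|n|\leq4T}\|P_Tf_n\|_2^2\leq Q_0\ll\frac1T\|S_{9T}\|_2^2\ll T^{1+\eps}.
\end{equation}

\subsubsection{Proof of Theorem \ref{sharp}}
By \eqref{initial}, some integer $m\in[2T,4T)$ satisfies $\|P_Tf_m\|_2^2+\|P_Tf_{m+1}\|_2^2\ll T^\eps$. For $n\geq m$, the recurrence gives $f_n=A_n(\Dl)f_m+B_n(\Dl)f_{m+1}$ with real polynomials $A_n$, $B_n$. Proposition \ref{decay}, applied with initial values $(1,0)$ and $(0,1)$, bounds both polynomials by $O((T/n)^{1/2})$ on $[T^2,4T^2]$. The spectral theorem and \eqref{initial} therefore yield
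\begin{equation}\label{block}
\|P_Tf_n\|_2\ll
\begin{cases}T^{1/2+\eps}n^{-1/2}&\text{if } n\geq4T,\\ T^{1/2+\eps}&\text{for all } n\geq1.\end{cases}
\end{equation}

Take $F$ with $N$ large and $H=N^{2/3}$, so that $R\asymp N^{1/3}$. Let $P_0$ be the projector on $L^2(Y)$ for $\Dl<4$. By \eqref{elliptic} with $q=2$,
$$|P_0F|\ll h\|P_0F\|_2,\qquad |P_TF|\ll hT\|P_TF\|_2 .$$
Since $\|P_0F\|_2^2=\la F,P_0F\ra$, the first bound and \eqref{height} give $\|P_0F\|_2\ll HN^\eps$. For the other pieces we use $\|P_TF\|_2\leq T^{-2k}\|P_T\Dl^kF\|_2$ with \eqref{smooth} and \eqref{block}. Summing over dyadic $T$, we obtain, uniformly on compact sets,
$$F\ll HN^\eps+\frac H{N^{1/2}}\sum_{T\leq N/8}T^{3/2+\eps}\min\Big(1,\frac{R^4}{T^4}\Big)+HR^4\sum_{T>N/8}T^{-5/2+\eps}.$$
The right side is $\ll HN^\eps(1+R^{3/2}N^{-1/2}+R^4N^{-5/2})\ll HN^\eps$. \qed

\section{Hyperbolic periods}\label{hyp}
In the last two sections we assume, as in \cite{RS}, that $\lm\in i\RR$. Constants may depend on the orbit.

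\subsection{Closed geodesics}
A closed geodesic determines a compact orbit $\OO\subset X$ of the diagonal subgroup. We give $\OO$ its invariant probability measure. Integration of $\phi_v$ against the $n$-th unitary character of $\OO$ defines a functional $d_n^{\rm aut}$. The hyperbolic coefficient $c_n$ is defined by $d_n^{\rm aut}=c_nd_n^{\rm mod}$, where
$$d_n^{\rm mod}(v)=\frac1\pi\int_\RR v(x)|x|^{-(1+is_n+\lm)/2}dx .$$
Here $s_n=\kappa n$, with a real constant $\kappa\neq0$ determined by the length of the geodesic. For characters of the other parity the kernel has an extra factor $\operatorname{sgn}x$, which has no effect below.

\subsubsection{Test vectors}
We apply Theorem \ref{sharp} to vectors whose $K$-types concentrate in a short interval. Such localized vectors are a standard tool (see \cite{NV}). We place them at the tangency responsible for the Airy behavior in \cite{RS}, but we need only a second moment.

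Let $N$ be real with $|N|$ large, and let $H=|N|^{2/3}$ and $\omega_n=1+(n-N)^2/H^2$. On any compact set $\OO\subset X$,
$$\sum_nf_n/\omega_n\ll H|N|^\eps .$$
To see this, split the range $|n-N|\leq|N|/2$ into intervals of length $H/2$ and apply Theorem \ref{sharp} to each. In the remaining range $|n-N|\gg|n|+|N|$, so by \eqref{trivial} it contributes $O(H^2/|N|)$. Applying the Cauchy--Schwarz inequality to $\phi_v=\sum_n\la v,e_n\ra\phi_n$, we get
\begin{equation}\label{CS}
\sup_\OO|\phi_v|^2\ll H|N|^\eps\big(\|v\|^2+H^{-2}\|(W-N)v\|^2\big)\qquad(v\in V).
\end{equation}

Fix a real function $\sigma$, smooth near a point $x_*\in\RR$, such that
\begin{equation}\label{tangent}
(1+x^2)\sigma'(x)=1+O\big((x-x_*)^2\big),
\end{equation}
and put
\begin{equation}\label{vector}
v(x)=e^{2iN\sigma(x)}\eta\Big(\frac{x-x_*}\delta\Big),\qquad\delta=|N|^{-1/6}.
\end{equation}
The support of $v$ has length $O(\delta)$. On it, \eqref{W} and \eqref{tangent} give $(W-N)v\ll|N|\delta^2+\delta^{-1}\ll H$. So the right side of \eqref{CS} is $O(H\delta|N|^\eps)$, which gives the following.

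\begin{proposition}\label{packet}
Let $\OO\subset X$ be compact and let $\sigma$ satisfy \eqref{tangent}. For large $|N|$, the vector \eqref{vector} satisfies $\sup_\OO|\phi_v|^2\ll|N|^{1/2+\eps}$.
\end{proposition}

\subsubsection{The bound}
Take $\sigma(x)=\frac12\log x$, $x_*=1$ and $N=s_n/2$. Condition \eqref{tangent} holds because $(1+x^2)/(2x)=1+(x-1)^2/(2x)$. The phase of $v$ cancels the factor $x^{-is_n/2}$ of the kernel, so for large $|n|$,
$$|d_n^{\rm mod}(v)|=\frac1\pi\Big|\int_0^\infty\eta\Big(\frac{x-1}\delta\Big)x^{-(1+\lm)/2}dx\Big|\gg\delta .$$
On the other hand, $|d_n^{\rm aut}(v)|\leq\sup_\OO|\phi_v|$. Proposition \ref{packet} gives $|c_n|^2\ll\delta^{-2}|N|^{1/2+\eps}$, that is:

\begin{theorem}
The hyperbolic Fourier coefficients along any closed geodesic satisfy $|c_n|^2\ll(1+|n|)^{5/6+\eps}$, with $\eps=0$ if $\G$ is co-compact.
\end{theorem}

\section{Unipotent periods}\label{uni}

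\subsection{Closed horocycles}
Let $\G$ be non-uniform, conjugated so that it has a cusp of width one at infinity. Write $n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. For $n\neq0$, the unipotent coefficient $c_n$ is defined by $\WW_n^{\rm aut}=c_n\WW_n^{\rm mod}$, where, for $v\in C_c^\infty(\RR)$,
$$\WW_n^{\rm aut}(v)=\int_0^1\phi_v(n_x)e^{-2\pi inx}dx,\qquad
\WW_n^{\rm mod}(v)=\frac1\pi\int_\RR v(x)e^{-2\pi inx}dx .$$
Apply Proposition \ref{packet} to the closed horocycle $\OO=\{\G n_x:x\in\RR\}$ with $\sigma(x)=x$, $x_*=0$ and $N=\pi n$. Then $|\WW_n^{\rm aut}(v)|^2\ll|n|^{1/2+\eps}$, while $\WW_n^{\rm mod}(v)=\frac\delta\pi\int\eta\gg|n|^{-1/6}$. Dividing, we obtain:

\begin{theorem}
For every $\eps>0$, the unipotent Fourier coefficients satisfy $|c_n|^2\ll|n|^{5/6+\eps}$.
\end{theorem}

This contains the exponent $6/7$ of \cite{RS}. For these coefficients the better exponent $2/3+\eps$ is known by a different method \cite{BR1}.

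\end{document}
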